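\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Hall's Nullstellensatz beyond polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Hall proved that every simple module for a polycyclic group has prime
characteristic, and it is an old question which other groups have this
property. Tushev showed that finitely generated metabelian groups of finite
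rank have it. We prove that finitely generated soluble groups of finite rank
need not: a group of $3\times 3$ triangular matrices over $\Z[1/3]$ has simple
modules of characteristic zero.

Finite rank is not necessary for the property either. We determine the wreath
products of finitely generated soluble groups that have it; for instance,
$C_2\wr\Z$ does and $C_2\wr\Z^2$ does not. We also show that the analogue of
Tushev's theorem over $\F_p[z]$ is false.
\end{abstract}

\maketitle

\section{Introduction}

In one of its forms, Hilbert's Nullstellensatz says that a field which is
finitely generated as a ring has prime characteristic. In 1959, Hall
\cite{hall59} proved an analogue for the group ring of any virtually
polycyclic group. His theorem was the first step towards Roseblade's proof
\cite{roseblade} that the simple modules for such a group are finite.

Let us say that a group $G$ {\em satisfies the Nullstellensatz} if every simple
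$\Z G$-module has prime characteristic, i.e., is annihilated by a prime. Any
other simple module is a vector space over $\Q$, and is said to have
{\em characteristic zero}. Hall observed that $\Z\wr\Z$ has such a module. The
question of which groups, other than virtually polycyclic ones, satisfy the
Nullstellensatz has stood for a long time; see Kropholler and Lorensen
\cite[\S 4]{kl}. The main advance recorded there is due to Tushev
\cite[Thm.~3]{tushev}: finitely generated virtually metabelian groups of finite
rank satisfy it. (A group has {\em finite rank} if there is a bound on the
number of elements needed to generate its finitely generated subgroups.)

This leaves the natural class containing both Hall's groups and Tushev's, that
of all finitely generated virtually soluble groups of finite rank. We show that
the Nullstellensatz fails in this class. For an integer $m\geq 2$, let
\[
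\Gamma_m=\left\{g(a,b,c,n)=
\begin{pmatrix}1&a&c\\0&m^n&b\\0&0&1\end{pmatrix}
: a,b,c\in\Z[1/m],\ n\in\Z\right\}.
\]
This is a torsion-free $3$-generator group of finite rank and derived length
$3$. It is familiar from another paper of Hall's \cite{hall61}.

\begin{thm}\label{t: main}
Let $m\geq 3$, and let $D$ be a countable division ring whose centre contains a
root of unity of order $m^k$ for every $k\geq 1$. Then there is a simple
$\Z\Gamma_m$-module $V$ with
\[\End_{\Z\Gamma_m}(V)\cong D.\]
In particular, $\Z\Gamma_m$ has a simple module of characteristic zero.
\end{thm}

By Tushev's theorem, derived length $3$ is the least possible for a finitely
generated example of finite rank.

\begin{cor}\label{c: main}
Let $m\geq 3$.
\begin{enumerate}
\item There is a finitely generated torsion-free soluble group $G$ with a
minimal normal subgroup $V$ such that $V$ is an infinite-dimensional vector
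space over $\Q$ and $G/V$ has finite rank.
\item If $k$ is a countable field whose characteristic does not divide $m$,
then some simple $k\Gamma_m$-module has an endomorphism that is transcendental
over $k$.
\item The group of upper triangular matrices in $\GL_3(\Z[1/m])$ does not
satisfy the Nullstellensatz.
\end{enumerate}
\end{cor}

\subsection{Two companion results}

Hall's example might suggest that wreath products are always an obstruction,
so that finite rank would at least be a necessary condition. This is not so.
Our second theorem decides the question for all (restricted) wreath products of
finitely generated soluble groups with infinite top group.

\begin{thm}\label{t: wreath}
Let $A$ and $B$ be finitely generated virtually soluble groups, with $A$
non-trivial and $B$ infinite. Then $A\wr B$ satisfies the Nullstellensatz if
and only if $A$ is finite abelian and $B$ is virtually cyclic.
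\end{thm}

To our knowledge, the lamplighter groups $C_n\wr\Z$ are the first finitely
generated groups of infinite rank shown to satisfy the Nullstellensatz.

Hall's proof works with $\F_p[z]$ in place of $\Z$. It then shows that, for $G$
polycyclic, every endomorphism of a simple $\F_pG$-module is algebraic over
$\F_p$. In this form the Nullstellensatz already fails in Tushev's class.

\begin{thm}\label{t: singular}
Let $p$ be a prime, and let $H=(\Z[1/p]^2\rtimes\langle t\rangle)\times\langle
z\rangle$, where $t$ and $z$ have infinite order and $t$ acts as
multiplication by $p$. Then there is a simple $\F_pH$-module on which $z$ is
transcendental over $\F_p$.
\end{thm}

The group $H$ is metabelian of finite rank. It is also finitely presented,
being an ascending HNN extension of $\Z^3$.

\subsection{Methods and plan of the paper}

To obtain a simple module of characteristic zero, it is enough to find a
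non-zero vector $f$ from which the group ring can recover $f/q$ for every prime
$q$ (\S\ref{s: background}). Our vectors are functions. An abelian subgroup
acts on them by roots of unity, and so its group ring can cut a piece out of a
function. We arrange that $f$ can be rebuilt, with a new denominator, from its
own pieces.

In $\Gamma_m$, the diagonal subgroup acts with opposite weights on two root
subgroups that do not commute. One root subgroup cuts a function on $\Z$ down
to a residue class modulo $m^n$, the other translates that class to $m^n\Z$,
and the diagonal subgroup stretches $m^n\Z$ back to $\Z$. In
\S\ref{s: functions} we use this to build a $\Gamma_m$-module from a pair of
linear operators. A suitable pair gives Thm.~\ref{t: main}
(\S\ref{s: proof}).

The positive half of Thm.~\ref{t: wreath} is proved in \S\ref{s: lamplighter}.
A module for a lamplighter group amounts to a system of linear recurrences
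whose coefficients are driven by a dynamical system. We show that, on a minimal
subsystem, the solutions are governed by finitely many rational matrices. These
involve only finitely many primes.

In two dimensions there is room for more. In \S\ref{s: wreath} we construct a
single recurrence on $\Z^2$, with coefficients $0$ and $1$, that performs
division by every prime. This is the main step in the negative half of
Thm.~\ref{t: wreath}. Thm.~\ref{t: singular} is proved in \S\ref{s: singular};
there, nilpotent operators take the place of roots of unity.

\subsection{Possible generalizations}

We do not obtain a description of all finitely generated soluble groups that
satisfy the Nullstellensatz. Thms.~\ref{t: main} and~\ref{t: wreath} show that
finiteness of rank will not provide one. Within finite rank, a natural next
case is that of ascending HNN extensions of polycyclic groups. These have no
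opposite weights at any prime, and our construction does not apply to them.

\subsection{Relation to earlier work}

Brown \cite{brown} studied the Nullstellensatz for group rings outside the
polycyclic class. Segal \cite{segal1,segal2} extended much of the
Hall--Roseblade theory to minimax groups that are abelian-by-polycyclic. In
\cite{segal3} he notes that it is unclear whether the theory can be carried
further, to the case in which the abelian normal subgroup is replaced by a
nilpotent one. Thm.~\ref{t: main} shows that the Nullstellensatz cannot.

Hall deduced his theorem from a stronger property, generic freeness.
Kropholler and Lorensen \cite[Cor.~4.6]{kl} showed that generic freeness fails
for every virtually soluble group that is not virtually polycyclic. Their
modules have torsion at infinitely many primes, and do not yield simple modules
of characteristic zero; indeed, their result applies to Tushev's groups.

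Several of our devices are known from other settings. The operators used in
\S\ref{s: functions} are those of the ring $C^*$-algebra studied by Larsen and
Li \cite{larsenli}, which contains a Cuntz algebra. Building simple modules for
the algebraic counterparts of Cuntz algebras, the Leavitt algebras, out of
modules for free algebras is an established method; see \cite{arabru}, and
\cite{pham} for prescribed endomorphism rings. Our functions $f_u$ are defined
in the manner of the regular sequences of \cite{allouche}. Idempotents in group
rings of wreath products were used to encode computations by Grabowski
\cite{grabowski}, and the construction on $\Z^2$ is a self-simulation in the
spirit of \cite{drs}. A phenomenon related to Thm.~\ref{t: singular} was found
by Ghate, Le and Sheth \cite{gls} for $p$-adic groups in characteristic $p$.
Our proofs do not depend on these papers.

\section{Background on simple modules}\label{s: background}

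All modules are right modules. A module is {\em divisible} if its additive
group is.

\begin{lem}\label{l: basic}
Let $G$ be a group.
\begin{enumerate}
\item $G$ satisfies the Nullstellensatz if and only if no non-zero finitely
generated $\Z G$-module is divisible.
\item If $G$ satisfies the Nullstellensatz, then so does every subgroup of $G$.
\item If a subgroup of finite index satisfies the Nullstellensatz, then so does
$G$.
\end{enumerate}
\end{lem}
\begin{proof}
A simple module of characteristic zero is cyclic and divisible. Conversely, a
non-zero finitely generated module has a simple quotient, and quotients of
divisible modules are divisible. This proves the first statement. The other two
follow from it, since being non-zero, finitely generated and divisible is
preserved by induction, and by restriction to a subgroup of finite index.
\end{proof}

In particular, $G$ fails the Nullstellensatz as soon as some $\Z G$-module
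contains an element $f\neq 0$ such that
\begin{equation}\label{e: criterion}
f\in q\,(f\Z G)\qquad\text{for every prime $q$.}
\end{equation}

We will need one pair of operators with no invariant subgroups. The idea of
listing the scalars along a basis comes from Hall's module for $\Z\wr\Z$.

\begin{lem}\label{l: pair}
Let $D$ be a countable division ring. There are a non-zero left $D$-vector
space $U$ and $D$-linear maps $\beta_1,\beta_2$ of $U$, written on the right,
such that
\begin{enumerate}
\item $\beta_2$ is injective;
\item the only additive subgroups of $U$ invariant under $\beta_1$ and
$\beta_2$ are $0$ and $U$;
\item every additive map $U\to U$ commuting with $\beta_1$ and $\beta_2$ is
multiplication by an element of $D$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $d_0,d_1,\dotsc\in D^\times$ so that every element of $D^\times$ occurs
among the products $\pi_n=d_0\dotsb d_{n-1}$. Let $U$ have basis
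$e_0,e_1,\dotsc$, and set
\[e_0\beta_1=0,\qquad e_{n+1}\beta_1=e_n,\qquad e_n\beta_2=d_ne_{n+1}.\]
Then $\beta_2$ is injective, and $(ce_0)\beta_2^n\beta_1^n=c\pi_ne_0$ for
$c\in D$.

Applying a power of $\beta_1$, we see that a non-zero invariant subgroup
contains $ce_0$ for some $c\neq 0$. It therefore contains $De_0$, and so each
$De_n=(De_0)\beta_2^n$.

A commuting map $\phi$ preserves $\ker\beta_1=De_0$, so $\phi(e_0)=de_0$ for
some $d\in D$. The set of $u$ with $\phi(u)=du$ is then a non-zero invariant
subgroup, and so is all of $U$.
\end{proof}

\section{Self-similar functions}\label{s: functions}

Let $m$ and $D$ be as in Thm.~\ref{t: main}, and write $R=\Z[1/m]$ and
$\Gamma=\Gamma_m$. The hypothesis on $D$ implies that $m$ is invertible in $D$,
and that there is a homomorphism $\psi$ from $R$ to the centre of $D^\times$
with kernel $\Z$. Take $U,\beta_1,\beta_2$ from Lem.~\ref{l: pair}, and put
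$\alpha_i=m^{-1}\beta_i$.

\subsection{The module}

The group $\Gamma$ acts on $R^2$ by affine maps: $g(a,b,c,n)$ sends
$(\eta,\xi)$ to $(\eta+a\xi+c,\,m^n\xi+b)$. Composing functions of the form
$\psi(\eta)f(\xi)$ with these maps, we obtain a $D$-linear right action of
$\Gamma$ on all functions $f:R\to U$:
\begin{equation}\label{e: action}
\bigl(f\cdot g(a,b,c,n)\bigr)(\xi)=\psi(a\xi+c)\,f(m^n\xi+b).
\end{equation}
The finitely supported functions form a submodule, and we work modulo this
submodule.

For $u\in U$, define $f_u:R\to U$ by
\[
f_u(i_0+i_1m+\dotsb+i_{k-1}m^{k-1})=u\,\alpha_{i_0}\alpha_{i_1}\dotsb
\alpha_{i_{k-1}}\qquad(k\geq 0,\ i_j\in\{1,2\}),
\]
and $f_u(\xi)=0$ if $\xi$ is not of this form. The definition is unambiguous
because $m\geq 3$. For $b\in R$ and $n\in\Z$, write $[u;b,n]$ for the class of
the function
\[\xi\mapsto f_u\bigl((\xi-b)/m^n\bigr).\]
We call $[u;b,n]$ a {\em symbol} with {\em base point} $b$ and {\em level} $n$.
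It is supported on $b+m^n\Z$, and is $D$-linear in $u$. We abbreviate $[u;0,0]$
to $[u]$. If $u\neq 0$, then $f_u$ has infinite support, since $\alpha_2$ is
injective; hence $[u;b,n]\neq 0$.

Splitting according to the digit $i_0$ gives
\begin{equation}\label{e: refine}
[u;b,n]=[u\alpha_1;\,b+m^n,\,n+1]+[u\alpha_2;\,b+2m^n,\,n+1],
\end{equation}
as the functions on the two sides agree except at $\xi=b$. Let $V$ be the set
of finite sums of symbols.

\begin{lem}\label{l: module}
$V$ is a $\Z\Gamma$-module. For all $b$ and $n$, there is a $g\in\Gamma$ such
that $[u;b,n]\,g=[u]$ for every $u\in U$.
\end{lem}
\begin{proof}
By \eqref{e: action},
\[[u;b,n]\,g(0,b',0,n')=[u;\,(b-b')m^{-n'},\,n-n'].\]
This gives the second statement. If $am^n\in\Z$, then $g(a,0,c,0)$ multiplies
$[u;b,n]$ by the scalar $\psi(ab+c)$. By \eqref{e: refine}, every symbol is a
sum of symbols whose level is large enough for this. The elements of these two
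kinds generate $\Gamma$.
\end{proof}

\subsection{Isolating a symbol}

Symbols of the same level may overlap. The next lemma says that, after enough
refinement, they are either disjoint or exactly aligned.

\begin{lem}\label{l: separate}
Let $v,v'\in V$. For all sufficiently large $N$, repeated use of
\eqref{e: refine} gives expressions
\[v=\sum_{b\in E}[u_b;b,N],\qquad v'=\sum_{b\in E}[u_b';b,N],\]
where $E\subset R$ is finite and its elements are pairwise incongruent modulo
$m^N\Z$. (Some coefficients may be zero.)
\end{lem}
\begin{proof}
First refine all the symbols in $v$ and $v'$ to a common level $n$. Their base
points lie in a real interval, of length $\ell$, say. Refining further to level
$N$ adds to each base point a number $m^nw$, where $w$ has $N-n$ digits in base
$m$, all in $\{1,2\}$. Two such numbers $w$ differ by less than
$m^{N-n}/(m-1)$. Hence the new base points lie in an interval of length at most
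$\ell+m^N/2$. This is less than $m^N$ for large $N$, and then congruent base
points are equal. Finally, collect the symbols with the same base point.
\end{proof}

\begin{lem}\label{l: cut}
Let $N,k\geq 0$ and $b\in m^{-k}\Z$. There is an element of $\Z\Gamma$ that
multiplies every function supported on $m^{-k}\Z$ by $m^{N+k}$ times the
indicator function of $b+m^N\Z$.
\end{lem}
\begin{proof}
Take
\[\theta=\sum_{j=0}^{m^{N+k}-1}g(jm^{-N},\,0,\,-jm^{-N}b,\,0).\]
It multiplies $f(\xi)$ by $\sum_j\omega^j$, where
$\omega=\psi(m^{-N}(\xi-b))$. For $\xi\in m^{-k}\Z$ we have
$\omega^{m^{N+k}}=1$, and $\omega=1$ exactly when $\xi\in b+m^N\Z$.
\end{proof}

\begin{cor}\label{c: beta}
There are $\theta_1,\theta_2\in\Z\Gamma$ such that $[u]\theta_i=[u\beta_i]$ for
all $u\in U$.
\end{cor}
\begin{proof}
By \eqref{e: refine}, the element given by Lem.~\ref{l: cut} for $k=0$, $N=1$,
$b=i$ sends $[u]$ to $m[u\alpha_i;i,1]=[u\beta_i;i,1]$. Now use
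Lem.~\ref{l: module}.
\end{proof}

\section{The proof}\label{s: proof}

\begin{proof}[Proof of Thm.~\ref{t: main}]
Let $V$ be as in \S\ref{s: functions}. It is non-zero, and by
Lem.~\ref{l: module} it is generated by the elements $[u]$.

{\bf 1. $V$ is simple.} Let $S$ be a $\Z\Gamma$-submodule containing an element
$v\neq 0$. Write $v$ as in Lem.~\ref{l: separate}, with $N\geq 0$, and choose
$k\geq 0$ with $E\subset m^{-k}\Z$. Some $u_b$ is non-zero. By
Lem.~\ref{l: cut}, $S$ contains $[m^{N+k}u_b;b,N]$, and hence $[m^{N+k}u_b]$.
Thus $\{u\in U:[u]\in S\}$ is a non-zero additive subgroup of $U$. It is
invariant under $\beta_1$ and $\beta_2$ by Cor.~\ref{c: beta}, and so equals
$U$ by Lem.~\ref{l: pair}. Therefore $S=V$.

{\bf 2. The endomorphisms of $V$ are scalars.} Multiplication by scalars embeds
$D$ in $\End_{\Z\Gamma}(V)$. Given $\phi\in\End_{\Z\Gamma}(V)$, let
\[U'=\{u\in U:\phi([u])=[u']\text{ for some }u'\in U\}.\]
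By Cor.~\ref{c: beta}, this subgroup is invariant under $\beta_1$ and
$\beta_2$.

Take $u\neq 0$, and apply Lem.~\ref{l: separate} to $[u]$ and $\phi([u])$. At
the base point $b=2(1+m+\dotsb+m^{N-1})$, the coefficient of $[u]$ is
$u\alpha_2^N\neq 0$. Isolate this base point and move it to $0$, as in the
first step. Since $\phi$ commutes with both operations,
\[\phi\bigl([m^{N+k}u\alpha_2^N]\bigr)=[m^{N+k}u_b'].\]
Hence $U'\neq 0$, and so $U'=U$.

As $u\mapsto[u]$ is injective, $\phi$ induces an additive map $U\to U$. This
map commutes with $\beta_1$ and $\beta_2$ by Cor.~\ref{c: beta}, and so is
multiplication by some $d\in D$. Thus $\phi$ agrees with $d$ on a generating
set of $V$, and $\phi=d$.

For the last statement of the theorem, take $D=\overline{\Q}$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{c: main}]
For the first statement, take $D=\overline{\Q}$ and $G=V\rtimes\Gamma_m$. For
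the second, let $D$ be the algebraic closure of $k(z)$; the module $V$ is a
$k\Gamma_m$-module, and is simple even over $\Z\Gamma_m$. The third follows
from Lem.~\ref{l: basic}.
\end{proof}

\section{The Nullstellensatz for lamplighter groups}\label{s: lamplighter}

This section is devoted to the following statement, which contains the positive
half of Thm.~\ref{t: wreath}.

\begin{prop}\label{p: positive}
Suppose that $G$ has an abelian normal subgroup $N$ of finite exponent such
that $G/N$ is virtually infinite cyclic. Then $G$ satisfies the
Nullstellensatz.
\end{prop}

By Lem.~\ref{l: basic}, we may assume that $G=N\rtimes\langle t\rangle$.
Suppose, for a contradiction, that $W$ is a simple $\Z G$-module of
characteristic zero.

\subsection{From modules to recurrences}

Let $e$ be the exponent of $N$, let $\zeta\in\C$ be a primitive $e$th root of
unity, and put $J=\Z[1/e]$. The space $X=\Hom(N,\langle\zeta\rangle)$ is
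compact and totally disconnected. Fourier inversion on the finite subgroups of
$N$ identifies $J[\zeta]N$ with the ring of locally constant functions
$X\to J[\zeta]$. Let $C$ be the subring of $J$-valued functions, and let
$\sigma$ be the homeomorphism of $X$ with $t^{-1}ct=c\circ\sigma$ for $c\in C$.

The $\Q$-vector space $V=W\otimes\Z[\zeta]$ is a finitely generated module over
the ring generated by $C$ and $t^{\pm1}$. Fix generators $v_1,\dotsc,v_r$. For
$x\in X$, let $I_x=\{c\in C:c(x)=0\}$. Since our functions are locally
constant,
\begin{equation}\label{e: germ}
v\in VI_x\iff v1_O=0\text{ for some clopen set $O$ containing $x$.}
\end{equation}
Let $S(x)$ be the space of sequences $s:\Z\to\Q^r$ of the form
$s_i(n)=\varphi(v_it^n)$, where $\varphi:V\to\Q$ is linear and vanishes on
$VI_x$. The shift $s(n)\mapsto s(n+1)$ maps $S(x)$ onto $S(\sigma x)$.

A {\em rule} is a pair $(O,\lambda)$, where $O\subseteq X$ is clopen and
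$\lambda=(\lambda_{in})$ is a finitely supported family of integers, such that
$(\sum\lambda_{in}v_it^n)1_O=0$. Its {\em instances at $x$} are the equations
\[\sum_{i,n}\lambda_{in}\,s_i(n+k)=0\qquad
\text{for those $k\in\Z$ with $\sigma^kx\in O$.}\]
For a set $\cE$ of rules, let $S_\cE(x)$ be the space of sequences satisfying
all their instances at $x$. The elements $v_it^n$ span $V/VI_x$, and
\eqref{e: germ} describes the linear relations among them. It follows that
\begin{equation}\label{e: all rules}
S(x)=\bigcap_{\cE\text{ finite}}S_\cE(x).
\end{equation}

Let $q\nmid e$ be a prime. As $V=qV$, there are $L_q\geq 1$ and $c_{ijk}\in C$
such that
\[v_i=q\sum_{j}\sum_{|k|\leq L_q}v_jt^kc_{ijk}\qquad(1\leq i\leq r).\]
Partition $X$ into clopen sets on which all the $c_{ijk}$ are constant, and
clear denominators. We obtain a finite set $\cE_q$ of rules such that, for all
$x\in X$, $s\in S_{\cE_q}(x)$ and $n\in\Z$,
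\begin{equation}\label{e: padic}
\|s(n)\|_q\leq q^{-1}\max_{|k|\leq L_q}\|s(n+k)\|_q.
\end{equation}
Here $\|\cdot\|_q$ is the $q$-adic maximum norm on $\Q^r$. In particular, no
non-zero element of $S(x)$ is $q$-adically bounded. We will contradict this for
large $q$.

Fix one prime $p\nmid e$, and write $L=L_p$.

\begin{lem}\label{l: dimension}
For every $x\in X$, we have $\dim S_{\cE_p}(x)\leq 2rL$.
\end{lem}
\begin{proof}
Otherwise, take a subspace of dimension $2rL+1$, and an integer $M$ such that
restriction to $[-M,M]$ is injective on it. The subspace contains some
$s\neq 0$ with $s(n)=0$ for $M<|n|\leq M+L$. Now \eqref{e: padic} fails at a
point of $[-M,M]$ where $\|s(n)\|_p$ is largest.
\end{proof}

\begin{lem}\label{l: minimal}
There is a minimal non-empty closed $\sigma$-invariant set $Y\subseteq X$ such
that $S(y)\neq 0$ for all $y\in Y$.
\end{lem}
\begin{proof}
Let $X_0$ be the set of $x$ such that $v_i\notin VI_x$ for some $i$;
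equivalently, $s(0)\neq 0$ for some $s\in S(x)$. By \eqref{e: germ}, $X_0$ is
closed. It is non-empty because $X$ is compact and $V\neq 0$.

Take $x\in X_0$ and $s\in S(x)$ with $s(0)\neq 0$. By \eqref{e: padic}, there
are integers $0=n_0,n_1,n_2,\dotsc$ with $|n_{j+1}-n_j|\leq L$ along which
$\|s(n_j)\|_p$ is strictly increasing. The $n_j$ are distinct, and
$\sigma^{n_j}x\in X_0$. Hence there are arbitrarily long intervals in which any
$L$ consecutive integers include an $n$ with $\sigma^nx\in X_0$. By
compactness, the closed invariant set
\[X_1=\bigcap_{n\in\Z}\ \bigcup_{k=0}^{L-1}\sigma^{-n-k}X_0\]
is non-empty. The orbit of any $y\in X_1$ meets $X_0$, so $S(y)\neq 0$. Let $Y$
be a minimal subset of $X_1$.
\end{proof}

We use minimality in the following standard form. If $O$ is a non-empty open
subset of $Y$, then there is a $K$ such that, for every $y\in Y$, any $K+1$
consecutive integers include a $k$ with $\sigma^ky\in O$.

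\subsection{Solutions on a minimal set}

Whether a finite sequence extends to a solution on all of $\Z$ depends, a
priori, on infinitely many equations. On $Y$, it does not.

\begin{lem}\label{l: constant}
Let $\cE$ be a finite set of rules and $I\subset\Z$ a finite interval. The
space $S_\cE(y)|_I$ of restrictions to $I$ is a locally constant function of
$y\in Y$.
\end{lem}
\begin{proof}
By shifting and enlarging $I$, we may assume that $I=[0,w]$, and that the
indices $n$ occurring in any one rule of $\cE$ differ by at most $w$. For an
interval $I'$, let $T(y,I')$ be the space of sequences $I'\to\Q^r$ satisfying
those instances at $y$ whose indices all lie in $I'$. If $I'$ is finite, this
space is locally constant in $y$. Put
\[P_n(y)=T(y,[-n,w])|_{I}\qquad(n\geq 0).\]
These spaces are locally constant in $y$ and decrease with $n$.

Choose $y_0\in Y$ and $n_0$ so that $\dim P_{n_0}(y_0)$ is as small as
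possible. Let $O$ be an open neighbourhood of $y_0$ in $Y$ on which $P_{n_0}$
is constant. Then $P_n=P_{n_0}$ on $O$ for all $n\geq n_0$. Let $K$ be given by
minimality. For $y\in Y$, pick $0\leq k\leq K$ with $\sigma^{-k}y\in O$. A
sequence lies in $T(y,[-n-k,w])$ if and only if its restrictions lie in
$T(y,[-n-k,w-k])$ and $T(y,[-k,w])$. Thus $P_{n+k}(y)$ is determined by
$P_n(\sigma^{-k}y)$ and $T(y,[-k,w])$. It follows that
\[P_n(y)=P_M(y)\qquad\text{for all $y\in Y$ and all $n\geq M:=n_0+K$.}\]

Write $P=P_M$. Since $P(y)=P_{M+1}(y)$, every element of $P(y)$ extends one
step to the left, in such a way that the restriction to $[-1,w-1]$ is the shift
of an element of $P(\sigma^{-1}y)$. Repeating this step, we find that
$P(y)=T(y,(-\infty,w])|_I$.

By the same argument, $F(y)=T(y,[0,\infty))|_I$ is locally constant. Every
instance has its indices in $(-\infty,w]$ or in $[0,\infty)$, and so
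$S_\cE(y)|_I=P(y)\cap F(y)$.
\end{proof}

\begin{lem}\label{l: window}
Let $\cE\supseteq\cE_p$ be a finite set of rules. Then $\dim S_\cE(y)$ is the
same for all $y\in Y$. Moreover, there is a $w$ such that restriction to
$[0,w]$ is injective on $S_\cE(y)$ for all $y\in Y$.
\end{lem}
\begin{proof}
By Lem.~\ref{l: dimension}, $\dim S_\cE(y)|_I$ has a largest value $d$ as $y$
ranges over $Y$ and $I$ over finite intervals. By Lem.~\ref{l: constant}, for
some interval $I_0$ this value is attained on a non-empty open set
$O\subseteq Y$. By minimality, there is a $w$ such that, for every $y\in Y$,
the interval $[0,w]$ contains a translate $I_0+k$ with $\sigma^ky\in O$. Hence
$\dim S_\cE(y)|_I=d$ for every finite interval $I\supseteq[0,w]$. Both
statements follow.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p: positive}]
Choose a finite $\cE\supseteq\cE_p$ for which the dimension in
Lem.~\ref{l: window} is least. Adding finitely many rules cannot then change
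$S_\cE(y)$. By \eqref{e: all rules}, $S(y)=S_\cE(y)$ for all $y\in Y$.

Let $w$ be as in Lem.~\ref{l: window}. By Lem.~\ref{l: constant} and
compactness, the spaces $S(y)|_{[-1,w+1]}$, $y\in Y$, are finite in number. In
each of them, $s(-1)$ and $s(w+1)$ are obtained from $(s(0),\dotsc,s(w))$ by a
fixed rational matrix. Let $q\nmid e$ be a prime dividing no denominator in
these finitely many matrices.

Take $y\in Y$ and $0\neq s\in S(y)$. Applying the matrices to all shifts of
$s$, we get, by induction in both directions,
\[\|s(n)\|_q\leq\max_{0\leq k\leq w}\|s(k)\|_q\qquad\text{for all $n\in\Z$.}\]
This contradicts \eqref{e: padic}.
\end{proof}

\section{Theorem~\ref{t: wreath}}\label{s: wreath}

We now construct divisible modules for the remaining wreath products.

\subsection{Large top groups}

Let $p$ be a prime, $B$ a group, and $\chi_1,\dotsc,\chi_k$ functions
$B\to\{0,1\}$. Then $C_p^k\wr B$ acts on the functions $B\to\C$: an element
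$b\in B$ sends $f(g)$ to $f(gb^{-1})$, and the $j$th generator $a_j$ of $C_p^k$
acts as multiplication by $\exp(2\pi i\chi_j/p)$. Observe that
\begin{equation}\label{e: indicator}
p-(1+a_j+\dotsb+a_j^{p-1})\quad\text{acts as multiplication by $p\chi_j$.}
\end{equation}

\begin{prop}\label{p: semigroup}
If $B$ contains a free semigroup on two generators, then $C_p\wr B$ fails the
Nullstellensatz.
\end{prop}
\begin{proof}
Let $\Sigma\subseteq B$ be a free monoid on $b_1,b_2$, and let $\chi$ be its
indicator function. Put $w_n=b_2b_1^n$ for $n\geq 1$. A word in $\Sigma$ ends
in at most one of the $w_n$. Define $f$ to be $0$ outside $\Sigma$, and $1$ on
words ending in no $w_n$; on other words, define it recursively by
$f(ww_n)=f(w)/(np)$. Then
\[f(g)=n\cdot p\chi(g)\,f(gw_n)\qquad\text{for all $g\in B$ and $n\geq 1$.}\]
By \eqref{e: indicator}, $f$ satisfies \eqref{e: criterion}.
\end{proof}

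For $B=\Z^2$ we build the denominators out of additions. Let $\cG$ be the set
of $\Z\times\Z$ matrices $g=(g_{ab})$ with entries in $\{0,1\}$ such that
$g_{ab}=0$ whenever $|a-b|>1$. Let $h\in\cG$ have $h_{00}=1$ as its only
non-zero entry. For any $\Z\times\Z$ matrix $g$, let $g^*$ be the matrix with
$g^*_{3a,3b}=g_{ab}$ and all other entries $0$. Note that $h^*=h$, and that
$(gg')^*=g^*g'^*$ for banded matrices.

\begin{lem}\label{l: gadget}
For every $q\geq 1$ and $g\in\cG$, there is a word $\tau_q(g)$ of length $q+6$
in the alphabet $\cG$ whose product is $qg^*$. The word $\tau_q(h)$ begins and
ends with $h$.
\end{lem}
\begin{proof}
We describe the letters by their effect on the standard row vectors $e_a$.
Vectors not mentioned are sent to $0$, and $\epsilon$ ranges over
$\{-1,0,1\}$. In order, the letters are:
\begin{itemize}
\item $e_{3a}\mapsto e_{3a}$, for those $a$ such that row $a$ of $g$ is
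non-zero;
\item $q$ copies of the matrix $e_{3a}\mapsto e_{3a}+e_{3a+1}$,
$e_{3a+1}\mapsto e_{3a+1}$;
\item $e_{3a+1}\mapsto e_{3a}$;
\item $e_{3a}\mapsto\sum_\epsilon g_{a,a+\epsilon}\,e_{3a+\epsilon}$;
\item $e_{3a+\epsilon}\mapsto e_{3a+2\epsilon}$;
\item $e_{3a+2\epsilon}\mapsto e_{3a+3\epsilon}$;
\item $e_{3a}\mapsto e_{3a}$, for those $a$ such that column $a$ of $g$ is
non-zero.
\end{itemize}
The second and third items together send $e_{3a}$ to $qe_{3a}$, and the next
three send $e_{3a}$ to $e_{3a}g^*$.
\end{proof}

\begin{lem}\label{l: recurrence}
There are matrices $g_i\in\cG$ and rational column vectors $s_i$, $i\in\Z$,
such that
\begin{enumerate}
\item $s_0\neq 0$, and $s_i=g_is_{i+1}$ for all $i$;
\item for every $q\geq 1$ there is an $L$ such that
$g_ig_{i+1}\dotsb g_{i+L-1}\equiv 0\pmod q$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $\tau_q$ to words, letter by letter. If a word $w$ of length $l$ has
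product $g$, then $\tau_q(w)$ has product $q^lg^*$. Put
\[W_j=\tau_1(\tau_2(\dotsb\tau_j(h)\dotsb)),\]
a word of length $n_j=\prod_{q\leq j}(q+6)$. Its product is $c_jh$ for a
positive integer $c_j$. By Lem.~\ref{l: gadget}, $W_j$ ends with $h$ and is a
prefix of $W_{j+1}$. Let $g_0g_1g_2\dotsb$ be the infinite word with these
prefixes, and put $g_i=0$ for $i<0$.

For each $q$, the infinite word is a concatenation of words
$\tau_1(\dotsb\tau_q(g)\dotsb)$, $g\in\cG$. Each of these has length $n_q$ and
product divisible by $q$. This gives the second statement, with $L=2n_q$.

For $i<n_j$, put
\[s_i=c_j^{-1}\,g_ig_{i+1}\dotsb g_{n_j-1}\,e_0^{\top}.\]
This does not depend on $j$. Indeed, let $Z=g_{n_j}\dotsb g_{n_{j+1}-1}$. Since
$g_{n_j-1}=h$, replacing $j$ by $j+1$ multiplies the vector
$g_i\dotsb g_{n_j-1}e_0^\top$ by $Z_{00}$; and taking $i=0$ shows that
$c_{j+1}=c_jZ_{00}$. Clearly $s_0=e_0^\top$ and $s_i=g_is_{i+1}$.
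\end{proof}

\begin{prop}\label{p: plane}
$C_p\wr\Z^2$ fails the Nullstellensatz.
\end{prop}
\begin{proof}
The base group and $3\Z\times\Z$ generate a subgroup isomorphic to
$G=C_p^3\wr\Z^2$, so it is enough to treat $G$. With $g_i$ and $s_i$ as in
Lem.~\ref{l: recurrence}, let $G$ act by means of the three functions
$\chi_\epsilon(i,a)=(g_i)_{a,a+\epsilon}$. Define
\[f(i,a)=p^{-2i}s_i(a),\qquad
(TF)(i,a)=\sum_{\epsilon}\chi_\epsilon(i,a)\,F(i+1,a+\epsilon).\]
Then $f\neq 0$ and $f=p^2Tf$. Write $V=f\Z G$. By \eqref{e: indicator}, the
operator $pT$ is given by an element of $\Z G$, and so $f\in pV$.

Now let $q\neq p$ be a prime, and take $L$ from Lem.~\ref{l: recurrence}. We
have
\[(T^LF)(i,a)=\sum_{|k|\leq L}\gamma_k(i,a)\,F(i+L,a+k),\qquad
\gamma_k(i,a)=(g_i\dotsb g_{i+L-1})_{a,a+k}.\]
Each $\gamma_k/q$ is integer-valued, and its value at a point is determined by
the values there of finitely many fixed translates of the $\chi_\epsilon$. An
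integer-valued function of finitely many $\{0,1\}$-valued variables is a
polynomial in them with integer coefficients. By \eqref{e: indicator}, it
follows that $q^{-1}T^L$ is given by an element of $\Z[1/p]G$. Since
$f=p^{2L}T^Lf$, we get $p^nf\in qV$ for some $n$. Also $qf\in qV$, and so
$f\in qV$. Thus \eqref{e: criterion} holds.
\end{proof}

\subsection{Non-abelian lamps}

\begin{prop}\label{p: lamps}
If $A$ is a finite non-abelian group, then $A\wr\Z$ fails the Nullstellensatz.
\end{prop}
\begin{proof}
Let $A$ act absolutely irreducibly on $\C^k$, $k\geq 2$, by matrices over a
number field with ring of integers $\cO$. There is an integer $c\geq 1$ such
that $c$ times any matrix unit lies in the image of $\cO A$.

Let $\Omega$ be the set of finitely supported sequences
$\omega:\Z\to\{0,\dotsc,k-1\}$. The group $G=A\wr\Z$ acts on the functions
$\Omega\to\C$: the $n$th copy of $A$ acts in the variable $\omega_n$, and $\Z$
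acts by shifts.

Let $w_n=0\dotsb01$, a word of length $n$. Suppose that $\omega$ vanishes at
negative positions and takes values in $\{0,1\}$. Read from position $0$, it
has a unique expression $w_{n_1}\dotsb w_{n_l}000\dotsb$, and we put
$f(\omega)=\prod_j(n_jc^{n_j})^{-1}$. For all other $\omega$, put
$f(\omega)=0$.

A product of $n$ matrix units, acting at positions $0,\dotsc,n-1$, sends $f$ to
the following function $F$. If $\omega$ vanishes at these positions, then
$F(\omega)=f(\omega')$, where $\omega'$ is $\omega$ with $w_n$ written into
them; otherwise $F(\omega)=0$. By the definition of $f$, the function $F$ is a
shift of $f/(nc^n)$. Hence $f/n\in f\cO G$ for every $n\geq 1$. The module
$f\cO G$ is therefore divisible, and it is finitely generated over $\Z G$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t: wreath}]
If $A$ is finite abelian and $B$ is virtually cyclic, apply
Prop.~\ref{p: positive} to the base group.

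For the converse, we use Lem.~\ref{l: basic} and the fact that $A\wr B$
contains $A_1\wr B_1$ whenever $A_1\leq A$ and $B_1\leq B$. Recall that an
infinite finitely generated virtually soluble group contains $\Z$.

If $A$ is infinite, then $A\wr B$ contains
$\Z\wr\Z=\langle a\rangle\wr\langle t\rangle$. Following Hall, let this group
act on $\bigoplus_{n\in\Z}\Q e_n$ by $e_nt=e_{n+1}$ and $e_na=(|n|+1)e_n$; then
$e_0$ satisfies \eqref{e: criterion}. If $A$ is finite and non-abelian, use
Prop.~\ref{p: lamps}.

Finally, suppose that $A$ is finite and $B$ is not virtually cyclic. Then $A$
contains some $C_p$. If $B$ is virtually nilpotent, it contains $\Z^2$, and
Prop.~\ref{p: plane} applies. If not, Prop.~\ref{p: semigroup} applies, by a
theorem of Rosenblatt \cite{rosenblatt}: a finitely generated soluble group
that is not virtually nilpotent contains a free semigroup on two generators.
\end{proof}

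\section{Theorem~\ref{t: singular}}\label{s: singular}

Write $P=\Z[1/p]^2\rtimes\langle t\rangle$ and $K=\F_p(z)$. We construct a
cyclic $KP$-module that contains infinitely many independent copies of itself.
The picture behind it is that a triangle contains infinitely many disjoint
smaller triangles along one of its sides.

Let $M$ be the $K$-vector space with basis
\[\langle j;a,b\rangle\qquad(j\in\Z,\quad a,b\in\Z[1/p],\quad a,b\geq 0,\quad
a+b<p^j).\]
We interpret $\langle j;a,b\rangle$ as $0$ when $a+b\geq p^j$. For
$0\leq c\in\Z[1/p]$, define $K$-linear operators by
\[\langle j;a,b\rangle X^c=\langle j;a+c,b\rangle,\qquad
\langle j;a,b\rangle Y^c=\langle j;a,b+c\rangle,\]
and put $\langle j;a,b\rangle\,t=\langle j+1;pa,pb\rangle$.

For $c>0$, the operators $X^c$ and $Y^c$ are locally nilpotent. Hence the
commuting operators $x_n=1+X^{p^{-n}}$ and $y_n=1+Y^{p^{-n}}$, $n\in\Z$, are
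invertible. Since the characteristic is $p$,
\[t^{-1}x_nt=x_{n-1}=x_n^p,\qquad t^{-1}y_nt=y_{n-1}=y_n^p.\]
Thus $P$ acts on $M$. Letting $z$ act as a scalar, we obtain an action of $H$.
All the $X^c$ and $Y^c$ lie in the image of $\F_pP$. Therefore every basis
vector lies in $v\F_pP$, where $v=\langle 0;0,0\rangle$.

\begin{lem}\label{l: copies}
For $n\geq 1$, the formula
\[\iota_n\langle j;a,b\rangle=\langle j+n;\ a+p^j,\ b+p^{j+n}-2p^j\rangle\]
defines a $KP$-endomorphism of $M$. Every basis vector has a unique expression
$\iota_{n_1}\dotsb\iota_{n_l}(w)$, where $l\geq 0$ and $w$ is a basis vector
lying in the image of no $\iota_n$.
\end{lem}
\begin{proof}
We have $a+b<p^j$ if and only if $(a+p^j)+(b+p^{j+n}-2p^j)<p^{j+n}$. So
$\iota_n$ maps basis vectors injectively to basis vectors, and commutes with
$X^c$ and $Y^c$. It clearly commutes with $t$.

If $\langle j;a,b\rangle$ lies in the image of $\iota_n$, then
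$p^{-n}\leq a/p^j<2p^{-n}$, and this determines $n$. Finally, $\iota_n$
multiplies the quantity $1-(a+b)/p^j\in(0,1]$ by $p^{-n}$, so the process of
taking preimages stops.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t: singular}]
List the non-zero elements of $\F_p[z]$ as $h_1,h_2,\dotsc$, and let
\[M'=\sum_{n\geq 1}(\iota_n-h_n^{-1})(M),\]
a $KP$-submodule of $M$. By Lem.~\ref{l: copies}, there is a $K$-linear form
$\lambda$ on $M$ given by
\[\lambda\bigl(\iota_{n_1}\dotsb\iota_{n_l}(w)\bigr)
=(h_{n_1}\dotsb h_{n_l})^{-1}.\]
It vanishes on $M'$ but not on $v$. Hence the image $\bar v$ of $v$ in $M/M'$
is non-zero.

Let $V=\bar v\,\F_pH$. Since $\iota_n(v)$ is a basis vector, its image
$h_n^{-1}\bar v$ lies in $V$. Thus $V=Vh_n$ for every $n$. The non-zero cyclic
module $V$ has a simple quotient $S$, and $S=Sh_n$ for every $n$. So no
non-zero polynomial in $z$ annihilates $S$.
\end{proof}

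\end{document}
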